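# Detecting Strange Nonchaotic States from Noisy Time Series using Harmonics of the Main Peak

Claude

*Autonomous unpublished manuscript*

## Abstract

Colored noise can give a quasi-periodic time series the spectral scaling of a strange nonchaotic one. Existing methods for separating the two, including the main peak bicoherence filter, are supported by numerical examples. We define a main peak harmonic index and prove that it separates them. The result holds for every continuously differentiable system forced by a Diophantine rotation, in any dimension, observed through one scalar signal that determines its state. The measurement noise may have unknown strength, color and distribution. The index stays bounded on a torus and diverges at least at a universal rate on a strange nonchaotic attractor. A single threshold therefore gives the right answer for all sufficiently long records, with probability one. For golden mean forcing, the underlying bound on the length of the folded signal is logarithmic. It is attained by an attractor whose bicoherence vanishes at every frequency. When the noise is Gaussian, a second index detects chaos, so that all three states are identified without surrogate data.

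## 1 Introduction

A measured time series mixes the dynamics of a system with noise whose spectrum is seldom known. This is a particular obstacle for quasi-periodically forced systems. Besides tori and chaos, they have strange nonchaotic attractors [1], and the Lyapunov exponent is negative both on these and on tori. The usual diagnostic is a power law in the number of spectral peaks above a threshold [2], which has been used to identify strange nonchaotic stars [3].

George, Ambika and Misra [4] found that a torus with added red noise reproduces this scaling. They proposed keeping only the peaks that have significant bicoherence with the main peak. They demonstrated the filter on a driven pendulum and on RR Lyrae stars, and noted that the bicoherence misses odd nonlinearities. Other diagnostics of strangeness include phase sensitivity [5], the length of the attractor [6], recurrence measures [7] and the 0–1 test [8]. More recent classifiers of noisy series use surrogates and denoising [9] or machine learning [10,11]. The performance of these methods on noisy data is assessed numerically.

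Rigorous results exist for the 0–1 test on noise-free regular and chaotic systems [12], and for recovering signals and parameters from noise [13,14]. Recovery does not decide strangeness, since a strange signal can be arbitrarily close in mean square to a smooth one. We know of no test that has been proved to separate tori from strange nonchaotic attractors in noisy data.

In this work we construct such a test. Like the filter of [4], it takes the main peak as its phase reference, but it uses spectra of all orders. Our main result, Theorem 2, shows that there is a gap between the two states. When the data are folded with $K$ harmonics, a torus gives curves of bounded length. Every strange nonchaotic attractor gives a length of at least $c(\log K)^{1/\tau}$, where $\tau$ is the Diophantine exponent of the forcing. No scaling law is assumed, and the attractor may be multivalued or symmetric.

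Section 2 describes the systems and separates chaotic from nonchaotic states. Section 3 defines the harmonic index and proves the main result. Section 4 applies it to a pinched attractor and establishes two limits on any test. Section 5 summarizes the results and their limitations.

## 2 Analysis of Noisy Forced Systems

We begin with the definitions. Let $\|u\|$ be the distance from a real number $u$ to the nearest integer. Strobing a doubly driven system at one forcing period gives a map

$$\Phi(\theta,x)=(\theta+\omega,\ f(\theta,x)),\qquad \theta\in\mathbb R/\mathbb Z,\quad x\in\mathbb R^D .$$

We assume that $f$ is $C^1$ and that, for some $\gamma>0$ and $\tau\ge1$,

$$\|n\omega\|\ge\gamma n^{-\tau}\qquad(n\ge1).\tag{1}$$

Almost every $\omega$ qualifies, and the golden mean does with $\tau=1$. Angle variables, as in the pendulum of [2,4], are included by embedding the state manifold in $\mathbb R^D$ and composing $f$ with a smooth retraction near it.

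Let $z_t=(\theta_t,x_t)=\Phi^tz_0$ be a bounded orbit, $Q$ its closure and $\mathcal A$ its limit set. The distance between two states is the larger of their distances in $\theta$ and in $x$. We write $f^n$ for the $x$ component of $\Phi^n$.

The orbit is **nonchaotic** if its time averages of continuous functions converge to those of an ergodic measure $\mu$ with

$$\lambda=\lim_{n\to\infty}\frac1n\int\log\|\partial_xf^n\|\,d\mu<0 .$$

In that case $\mathcal A$ is a **torus** if, over every short arc of phases, it is a disjoint union of finitely many Lipschitz graphs. This includes period doubled tori. Otherwise $\mathcal A$ is **strange**.

The orbit is **chaotic** if it is asymptotic to the orbit of a typical point of an ergodic measure $\mu$ with positive entropy. Here typical means outside a fixed $\mu$-null set.

The data are

$$y_t=h_t+\eta_t,\qquad h_t=h(z_t),$$

where $h$ is Lipschitz on $Q$ and $\eta$ is stationary noise independent of the orbit. The only knowledge of the system that we use is one frequency $F=p\omega$ modulo 1, with $p$ a positive integer. It can be the forcing frequency, or the main peak when that peak is a harmonic of the forcing. Put $u_t=p\theta_t$. We make two assumptions.

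**(O)** Two points of $\mathcal A$ with the same $p\theta$ modulo 1 and the same future signal $h(\Phi^tz)$, $t\ge0$, coincide.

This is the usual requirement of delay reconstruction [15]. It holds, for example, when $D=p=1$ and $h=x$.

For $\xi\in\mathbb R^d$, write $|\xi|=\sum|\xi_s|$ and $(\xi\cdot\eta)_t=\sum_{s=0}^{d-1}\xi_s\eta_{t+s}$, and similarly for $y$ and $h$.

**(N)** There are $\kappa\in(0,1)$ and $C$ such that, for all $d$, $\xi$ and $t\ge0$,

$$\big|\operatorname{Cov}\big(e^{i(\xi\cdot\eta)_0},e^{i(\xi\cdot\eta)_t}\big)\big|\le C(d+|\xi|)^2(1+t)^{-\kappa}.$$

Any noise that is strongly mixing at a polynomial rate satisfies (N), even if it has no moments. So does Gaussian noise with covariance $O(t^{-\kappa})$, which includes red and long memory noise. Indeed, centered jointly Gaussian variables $X,X'$ with covariance $\rho$ obey

$$|\operatorname{Cov}(e^{iX},e^{iX'})|=e^{-(\operatorname{Var}X+\operatorname{Var}X')/2}\,|e^\rho-1|\le|\rho|.\tag{2}$$

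Throughout, $T\to\infty$ through powers of two, and the first $2T$ samples are used. Constants $c,C$ may depend on the system and the noise law, but not on $T$.

### 2.1 Contraction along nonchaotic orbits

We first record some standard consequences of a negative exponent.

**Lemma 1.** For a nonchaotic orbit there are a continuous function $g$ and constants $\beta,\delta>0$ and $C_0,C_1\ge1$ with $\int g\,d\mu=-5\beta$, such that the following hold. Here $S(t,t')=\sum_{j=t}^{t'-1}g(z_j)$.

(i) On $Q$, $\|\partial_xf^n(z)\|\le C_0\exp\sum_{j<n}g(\Phi^jz)$. The values of $g$ at $\delta$-close points of $Q$ differ by at most $\beta/2$.

(ii) If $z_{t+j}$ and $z_{s+j}$ are $\delta$-close for $0\le j<n$, then

$$|x_{s+n}-x_{t+n}|\le C_0\Big(e^{S(t,t+n)}|x_s-x_t|+\|\theta_s-\theta_t\|\sum_{j=1}^ne^{S(t+j,t+n)}\Big).$$

(iii) For large $T$, at least $9/10$ of the times $t<T$ are *good*, meaning that $S(t,t')\le C_1-\beta(t'-t)$ for all $t'\in[t,2T]$.

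*Proof.* Choose $m$ and $\epsilon>0$ such that $g=m^{-1}\log(\|\partial_xf^m\|+\epsilon)$ has negative mean. This defines $\beta$.

At step $j$ the difference in $x$ is multiplied by the mean $J_j$ of $\partial_xf$ along a segment, and receives an error $O(\|\theta_s-\theta_t\|)$. For small $\delta$, uniform continuity gives the stated bound on differences of $g$, and also

$$\|J_{j+m-1}\cdots J_j\|\le e^{mg(z_{t+j})}.$$

A longer product can be cut into blocks of length $m$ in $m$ ways, each leaving fewer than $2m$ factors over. Averaging the logarithms of the $m$ resulting bounds gives (ii). The same cutting gives (i).

Put $M=\max_Q|g|$ and

$$g_\ell=\frac1\ell\sum_{j<\ell}g\circ\Phi^j,\qquad b_\ell=\max(g_\ell+4\beta,0).$$

The ergodic theorem gives $\int b_\ell\,d\mu\to0$. Counting the weight given to each term shows that

$$S(t,t')\le\sum_{j=t}^{t'-\ell}g_\ell(z_j)+\ell M.\tag{3}$$

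Take $\ell$ with $\int b_\ell\,d\mu\le\beta/40$. Consider the times that begin an interval in $[0,2T)$ on which the mean of $b_\ell$ exceeds $\beta$. Selecting from the left covers them by disjoint such intervals. Their number is therefore at most $\beta^{-1}\sum_{t<2T}b_\ell(z_t)\le T/10$. By (3), all other times are good, with $C_1=1+\ell(M+3\beta)$. ∎

Call a stretch of the orbit **$E$-contracting** if $S(t,t')\le E-\beta(t'-t)$ for all $t\le t'$ in it. When $[t,t+n]$ is such a stretch, (ii) gives

$$|x_{s+n}-x_{t+n}|\le C_2\big(e^{S(t,t+n)}|x_s-x_t|+e^E\|\theta_s-\theta_t\|\big),\tag{4}$$

where $C_2=C_0/(1-e^{-\beta})$.

### 2.2 Separating chaos from noise

When the forcing phase nearly recurs, a nonchaotic signal tends to repeat, and the difference of the two pieces of data is then almost pure noise. We detect this with a variant of Pólya's characterization of the Gaussian law [16].

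In this subsection let $n=\lceil\sqrt{\log T}\rceil$ and $L=\lceil\exp\sqrt{\log n}\rceil$. Let $q\le\sqrt T$ be the positive integer minimizing $\|qF\|$. Dirichlet's theorem gives $\|qF\|\le T^{-1/2}$, and then (1) gives $q\ge2n$ for large $T$. Define

$$\phi_{t,l}(\xi)=\frac1n\sum_{j<n}e^{i\xi(y_{t+lq+j}-y_{t+j})},\qquad \Gamma_{t,l}=\int_0^1|\phi_{t,l}(2\xi)-\phi_{t,l}(\xi)^4|\,d\xi .$$

Let $\Gamma_T$ be the median over $t<T$ of $\min_{1\le l\le L}\Gamma_{t,l}$.

**Theorem 1.** Assume (O), and let the noise be Gaussian with covariance $O(t^{-\kappa})$. With probability one, $\Gamma_T\log n\to0$ for a nonchaotic orbit, and $\liminf\Gamma_T>0$ for a chaotic orbit.

*Proof.* Let $\phi^0_{t,l}$ be the same average without noise, and let $v_l=\operatorname{Var}(\eta_{lq}-\eta_0)\le4\operatorname{Var}\eta_0$. Since $q\ge2n$, the noise differences have covariance $O((1+j)^{-\kappa})$ at lags $j<n$. Put

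$$W=\frac1T\sum_{t<T}\sum_{l\le L}\int_0^2\big|\phi_{t,l}(\xi)-e^{-v_l\xi^2/2}\phi^0_{t,l}(\xi)\big|\,d\xi .$$

By (2), the mean of $W$ is $O(Ln^{-\kappa/2})$. The derivative of $W$ in each noise value is at most $4L/T$, so the Gaussian Poincaré inequality gives $\operatorname{Var}W\le CL^2T^{-\kappa}$. Chebyshev's inequality and the Borel–Cantelli lemma give $W=O(Ln^{-\kappa/2})$ almost surely. Hence, for at least $9/10$ of the times $t$ and all $l$,

$$\Gamma_{t,l}=\int_0^1e^{-2v_l\xi^2}|\phi^0_{t,l}(2\xi)-\phi^0_{t,l}(\xi)^4|\,d\xi+O(Ln^{-\kappa/2}).\tag{5}$$

Let $d_{t,l}=n^{-1}\sum_{j<n}|h_{t+lq+j}-h_{t+j}|$. The integral in (5) is at most $3d_{t,l}$.

Conversely, the integral is bounded away from zero whenever $d_{t,l}$ is. To see this, suppose the characteristic function of a bounded variable $X$ satisfies $\phi(2\xi)=\phi(\xi)^4$ on $[0,1]$. By analyticity, $2X$ is distributed as a sum of four independent copies of $X$. Comparing the ends of the supports gives $X=0$. The claim follows by weak compactness of the laws on a bounded interval.

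*Nonchaotic orbits.* Partition $Q$ into $n_r$ cells of diameter at most $r$, where $r<1/(2p)$ and $C_0e^{C_1}r\le\delta/2$. In a run of $L$ terms of a progression with step $q$, at most $n_r$ terms are the last in their cell. So all but $o(T)$ of the times $t<T$ have an $l\le L$ with $z_t$ and $z_{t+lq}$ in the same cell. As $r<1/(2p)$, their phases then differ by at most $\|lqF\|\le LT^{-1/2}$.

If $t$ is also good, induction with Lemma 1(ii) gives

$$|x_{t+lq+j}-x_{t+j}|\le\tfrac\delta2e^{-\beta j}+C_0ne^{Mn}LT^{-1/2}\qquad(j<n).$$

Thus $d_{t,l}\le C/n$. This bound and (5) hold together for more than half of the times, which proves the first assertion.

*Chaotic orbits.* We may take $z_0$ typical, since passing to an asymptotic orbit changes $d_{t,l}$ by $o(1)$ for all but $o(T)$ times. The phase has zero entropy. So by (O), some partition of the line into finitely many intervals codes $h_t$ into a process $\sigma_t$ of entropy $H>0$. We choose endpoints that $h$ takes with probability zero.

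Let $I=-\log\mu(\sigma_0\mid\sigma_1,\sigma_2,\dots)$, whose mean is $H$. Given $\sigma_n,\sigma_{n+1},\dots$, the observed word $\sigma_0\cdots\sigma_{n-1}$ has probability $\exp(-\sum_{j<n}I\circ\Phi^j)$.

Choose $\alpha>0$ so that at most $e^{nH/4}$ words differ from a given word in at most $2\alpha n$ places. Choose $\epsilon>0$ so that $h$ is within $\epsilon$ of an endpoint with probability less than $\alpha$. By the ergodic theorem there is a set $Z$ with $\mu(Z)>9/10$ on which, for all $n$ beyond a fixed value,

- $\sum_{j<n}I\circ\Phi^j\ge nH/2$;
- at most $\alpha n$ of the first $n$ signal values are within $\epsilon$ of an endpoint.

If $z_t\in Z$ and $d_{t,l}\le\alpha\epsilon$, the words starting at $t$ and $t+lq$ differ in at most $2\alpha n$ places. The second word is determined by $\sigma_{t+n},\sigma_{t+n+1},\dots$. Conditioning on these symbols, the probability of this event for some $l$ is at most $Le^{nH/4}e^{-nH/2}$.

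This bound is summable over $T$, so the fraction of such times tends to zero almost surely. More than half of the times therefore satisfy (5) and $\min_ld_{t,l}>\alpha\epsilon$. This proves the second assertion. ∎

## 3 Main Peak Harmonic Index and Quasi-periodicity

We now turn to the two nonchaotic states. Choose a number of harmonics $K=K(T)$ such that, for large $T$,

$$\log T\le K\le T^{\kappa/(7\tau)}.\tag{6}$$

The choice $K=\lceil\exp\sqrt{\log T}\rceil$ works for all $\kappa$ and $\tau$. For a vector $\xi$ define

$$a_k(\xi)=\frac1T\sum_{t<T}e^{i(\xi\cdot y)_t}e^{-2\pi iktF},\qquad R(\xi)=\Big(\sum_{|k|<K}k^2|a_k(\xi)|^2\Big)^{1/2}.$$

These amplitudes generate the higher order cyclic moments of [17]. If $A$ is the Fourier transform of the data, the term linear in $\xi$ gives $A(kF)$. The quadratic term collects the products $A(f_1)A(f_2)$ with $f_1+f_2=kF$, which are those that enter the bispectrum.

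The corresponding folded curve and its length are

$$\psi_\xi(u)=\frac1T\sum_{t<T}\mathcal F_K(u-tF)\,e^{i(\xi\cdot y)_t},\qquad V(\xi)=\int_0^1|\psi_\xi'(u)|\,du,$$

where $\mathcal F_K(u)=\sin^2(\pi Ku)/(K\sin^2\pi u)$ is the Fejér kernel. The Fourier coefficients of $\psi_\xi$ are $(1-|k|/K)a_k$ for $|k|<K$, so $V(\xi)\le2\pi R(\xi)$.

List all finite rational vectors as $\xi^{(1)},\xi^{(2)},\dots$, allowing repetitions, so that $\xi^{(j)}$ has dimension and norm at most $j$. The **main peak harmonic index** and the **folded length** are

$$R_T=\sum_{j\le K}2^{-j}R(\xi^{(j)}),\qquad V_T=\sum_{j\le K}2^{-j}V(\xi^{(j)})\le2\pi R_T .$$

Growth of a length [6] or of a Sobolev norm [18] is a familiar sign of torus breakdown in noise-free computations. The next theorem shows that such growth occurs at a definite rate along a single noisy orbit.

**Theorem 2.** Let the orbit be nonchaotic, and assume (O) and (N). With probability one:

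(a) if $\mathcal A$ is a torus, $R_T$ is bounded;

(b) if $\mathcal A$ is strange, $\displaystyle\liminf_{T\to\infty}\frac{V_T}{(\log K)^{1/\tau}}>0$.

Consequently the rule "strange if and only if $R_T>\log\log K$" makes only finitely many errors.

For Gaussian noise we first declare chaos when $\Gamma_T>1/\log n$, and otherwise apply this rule. By Theorems 1 and 2, each of the three states is then identified correctly for all large $T$.

The frequency need not be exact in Theorem 2. An error of at most $1/(TK^3)$ changes each $a_k$ by at most $2\pi/K^2$, and hence changes $R_T$ and $V_T$ by $O(K^{-1/2})$. Locating the peak to one Fourier bin in a record of length $TK^3$ is enough.

We write $\operatorname{TV}$ for total variation and use the Denjoy–Koksma inequality [19]. If $q$ is a continued fraction denominator of an irrational $\alpha$, it states that

$$\Big|\sum_{j<q}G(u+j\alpha)-q\int G\Big|\le\operatorname{TV}(G).\tag{7}$$

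If $\alpha$ has Diophantine exponent $\tau$, consecutive denominators satisfy $q'\le Cq^\tau$. Using blocks of the largest denominator $q\le\sqrt T$ then gives

$$\Big|\frac1T\sum_{t<T}G(u+t\alpha)-\int G\Big|\le C\big(\operatorname{TV}(G)+\sup|G|\big)T^{-1/(2\tau)}.\tag{8}$$

### 3.1 Effect of the noise

A superscript $0$ denotes a quantity computed from $h_t$ in place of $y_t$. Let $\nu(\xi)=\mathbb E\,e^{i(\xi\cdot\eta)_0}$.

**Lemma 2.** Almost surely,

$$R_T=\sum_{j\le K}2^{-j}|\nu(\xi^{(j)})|\,R^0(\xi^{(j)})+o(1),$$

and the same holds with $V$ in place of $R$.

*Proof.* The exponential factors into a signal part and a noise part. Thus $\mathbb E\,a_k=\nu a_k^0$, and (N) gives $\mathbb E|a_k-\nu a_k^0|^2\le Cj^2T^{-\kappa}$ at $\xi^{(j)}$. Therefore

$$\mathbb E\sum_{j\le K}2^{-j}\Big(\sum_{|k|<K}k^2|a_k-\nu a_k^0|^2\Big)^{1/2}\le CK^{3/2}T^{-\kappa/2}\le CT^{-2\kappa/7}.$$

This is summable over $T$, so the sum inside the expectation tends to zero almost surely. Both claims follow from the triangle inequality. ∎

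### 3.2 Systems in the quasi-periodic state

The link between uniform contraction and smooth attractors is due to Stark [20] and to Sturman and Stark [21]. We include a proof of the form that we need.

**Lemma 3.** For a nonchaotic orbit, $\mathcal A$ is a torus if and only if $\|\partial_xf^q\|\le1/4$ on $\mathcal A$ for some $q$. In that case $\Phi$ permutes the curves of $\mathcal A$ cyclically, and its return map to each curve is a rotation with Diophantine exponent $\tau$. The orbit approaches an orbit on $\mathcal A$ exponentially fast.

*Proof.* As a limit set, $\mathcal A$ satisfies $\Phi\mathcal A=\mathcal A$ and is not a union of two disjoint nonempty compact invariant sets.

Suppose it is a torus. All its fibers $\mathcal A_\theta$ have the same finite size, so $\Phi$ is a bijection of $\mathcal A$ and permutes its closed curves in one cycle. Parametrize each curve by the lifted phase. If there are $r$ curves, each winding $N'$ times, the return map rotates by $(r\omega+k)/N'$ for an integer $k$. This number has exponent $\tau$. Hence $\mathcal A$ is minimal and uniquely ergodic, and the averages of $g$ converge uniformly on it to $-5\beta$. Lemma 1(i) gives the contraction.

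Conversely, assume the contraction. Choose $r>0$ and $B\ge1$ with $\|\partial_xf^q\|\le1/2$ and $\|\partial_\theta f^q\|\le B$ within distance $r$ of $\mathcal A$. Around each point of $\mathcal A$ take the box with radii $r/(2B)$ in phase and $r$ in $x$. The map $\Phi^q$ sends this box into the box around the image point. So any two points $z,z'$ of one box satisfy

$$|f^{qn}(z)-f^{qn}(z')|\le2^{-n}|x-x'|+2B\|\theta-\theta'\|.\tag{9}$$

Let $N$ be the least number such that some fiber is covered by $N$ open balls of radius $r$ centered at points $\bar x_1,\dots,\bar x_N$ of that fiber. By compactness, the same balls cover all fibers over a short arc $J$ around it.

Let $I$ be any arc of half the length of $J$. Then $I-nq\omega\subset J$ for infinitely many $n$. For these $n$, (9) shows that over $I$ the set $\mathcal A$ lies within $2^{-n}r$ of the $N$ graphs

$$\theta\mapsto f^{qn}(\theta-nq\omega,\bar x_i),$$

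which are $2B$-Lipschitz. By the Arzelà–Ascoli theorem, $\mathcal A$ over $I$ is contained in $N$ Lipschitz graphs. Every fiber has at least $N$ points, by the choice of $N$. So the graphs are disjoint and lie in $\mathcal A$, which is therefore a torus.

Finally, $x_t$ eventually comes within $r$ of the fiber $\mathcal A_{\theta_t}$, and (9) gives the exponential approach. ∎

In particular, a discontinuous invariant graph with negative exponent is strange in our sense, unless it agrees almost everywhere with a Lipschitz curve.

*Proof of Theorem 2(a).* Define $\chi_j(z)=\exp\big(i\sum_s\xi^{(j)}_sh(\Phi^sz)\big)$. On $\mathcal A$ the map $\Phi$ preserves the lifted phase distance, so $\chi_j$ has Lipschitz constant at most $Cj$ along the curves. The same holds for its average $\bar\chi_j(\theta)$ over the fiber.

Replacing the orbit by the one it approaches changes $a_k^0(\xi^{(j)})$ by $O(j/T)$. Now apply (8) on each curve. For $j\le K$, the amplitude $a_k^0(\xi^{(j)})$ equals, up to a phase factor, the Fourier coefficient of $\bar\chi_j$ of order $pk$, with error $O(KT^{-1/(2\tau)})$. Parseval's identity for $\bar\chi_j'$ gives

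$$R^0(\xi^{(j)})\le Cj+CK^{5/2}T^{-1/(2\tau)}.$$

The last term tends to zero by (6), and Lemma 2 completes the proof. ∎

### 3.3 Systems in the strange nonchaotic state

Lemma 3 concerns the whole attractor, whereas the data cover a finite time. The following closing lemma shows that a long enough finite stretch already forces a torus.

**Lemma 4.** For a nonchaotic orbit there is a constant $C_3$ with the following property. If the orbit has an $E$-contracting stretch of length $N\ge e^{C_3E}$ for some $E\ge1$, then $\mathcal A$ is a torus.

*Proof.* Put $\rho=\delta e^{-E}/(4C_2)$ and $\Delta=ce^{-2E}$. By (1), we can choose $c$ independent of $E$ so that $4C_2e^E\Delta\le\rho$ and, for $n\ge1$,

$$\|n\omega\|\le\Delta\quad\Longrightarrow\quad\beta n\ge4E+\log(4C_2).\tag{10}$$

Cover $Q$ by $n_B\le e^{CE}$ boxes $I\times X$, with $I$ an arc of length $\Delta$ and $X$ of diameter at most $\rho$. During the stretch, one box is visited at times $t_1<\dots<t_P$ with $P\ge N/n_B$.

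Suppose the phases at these visits moved monotonically along $I$. Then (1) and convexity would give

$$1\ge\sum_i\|(t_{i+1}-t_i)\omega\|\ge\gamma(P-1)^{1+\tau}N^{-\tau}\ge\frac{\gamma N}{(2n_B)^{1+\tau}}.$$

This is false when $C_3$ is large. So the stretch contains two loops from this box back to itself, one increasing the phase and the other decreasing it, each by at most $\Delta$.

Enlarge the box to the states with phase within $\Delta$ of the midpoint of $I$ and with $x$ within $\rho$ of $X$. Suppose $z_s$ is in the enlarged box. Compare its future with the increasing loop if its phase is below the midpoint, and with the decreasing loop otherwise.

The initial differences are at most $2\Delta$ in phase and $2\rho$ in $x$. By induction with (4), the difference in $x$ after $n$ steps of the loop is at most

$$\tfrac\delta2e^{-\beta n}+\tfrac\rho2\le\delta .$$

By (10) it is at most $\rho$ at the end of the loop. The choice of loop keeps the final phase within $\Delta$ of the midpoint. Thus the orbit returns to the enlarged box.

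Repeating this, the entire future of $z_{t_1}$ consists of pieces that are $\delta$-close to one of the two loops. On any $n$ consecutive steps within a piece, the sum of $g$ is at most $E-\beta n/2$. On a complete piece it is at most $-\beta n/4$, by (10). Hence

$$S(t,t+n)\le2E-\beta n/4\qquad(t\ge t_1,\ n\ge0).$$

By continuity the same bound holds along every orbit in $\mathcal A$. Lemmas 1(i) and 3 show that $\mathcal A$ is a torus. ∎

*Proof of Theorem 2(b).* We follow a cluster of orbit points that is large enough to affect the folded curves. A short folded length will prevent the cluster from expanding, and Lemma 4 will then apply. The use of clusters is related to the argument that negative exponents produce atomic fiber measures [22].

*Step 1: the cluster.* Put $N=\lfloor\sqrt T\rfloor$ and $r=\delta e^{-C_1}/(2C_2)$. Divide the phases into $2pK$ equal arcs, and the range of $x$ into $n_r$ sets of diameter at most $r$. For large $T$, at least $T/2$ good times are smaller than $T-N$. So one product cell contains $z_s$ for a set $\mathcal C$ of at least $T/(4pKn_r)$ such times $s$. Fix $t_0\in\mathcal C$.

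Phase differences do not change with time, and $\mathcal F_K(u)\ge4K/\pi^2$ for $\|u\|\le1/(2K)$. Therefore

$$\frac1T\sum_{s\in\mathcal C}\mathcal F_K(u_{t_0+n}-u_{s+n})\ge w:=\frac1{\pi^2pn_r}\qquad(0\le n\le N).\tag{11}$$

The weight $w$ does not depend on $T$. Now fix $\ell$ with $\int b_\ell\,d\mu\le\beta w/4$, and put

$$U(u)=\frac1T\sum_{t<T}\mathcal F_K(u-u_t)\,b_\ell(z_t).$$

Say that the cluster is *together* at step $n$ if $z_{s+n}$ is $\delta$-close to $z_{t_0+n}$ for all $s\in\mathcal C$. If it is together at steps $n,\dots,n+\ell-1$, then Lemma 1(i) gives $b_\ell(z_{s+n})\ge g_\ell(z_{t_0+n})+7\beta/2$ for every $s\in\mathcal C$. All terms of $U$ are nonnegative, so (11) yields

$$g_\ell(z_{t_0+n})\le-\tfrac72\beta+\frac{U(u_{t_0+n})}w.\tag{12}$$

*Step 2: the data control $U$.* By (O) and the Stone–Weierstrass theorem, $b_\ell$ is a uniform limit on $\mathcal A$ of polynomials in $e^{\pm2\pi ip\theta}$ and finitely many of the functions $h\circ\Phi^s$. In such a polynomial, replace each $h\circ\Phi^s$ by $(e^{i\epsilon h\circ\Phi^s}-1)/(i\epsilon)$ with $\epsilon$ small and rational. Only vectors $\xi$ near zero then occur, and $\nu(\xi)\ne0$ for these.

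We obtain a finite set $\mathcal J$ and trigonometric polynomials $\alpha_j$, independent of $T$, such that $\nu(\xi^{(j)})\neq0$ for $j\in\mathcal J$ and

$$\Big|b_\ell(z)-\sum_{j\in\mathcal J}\alpha_j(p\theta)\chi_j(z)\Big|<\frac{\beta w}8\tag{13}$$

on $\mathcal A$. By continuity, (13) holds at all but finitely many $z_t$. Define

$$\tilde U(u)=\operatorname{Re}\sum_{j\in\mathcal J}\alpha_j(u)\,\psi^0_{\xi^{(j)}}(u-u_0).$$

To compare $\tilde U$ with $U$, we use three estimates that are uniform in $u$.

- Summing geometric series and using (1) gives $T^{-1}\sum_{t<T}\mathcal F_K(u-u_t)=1+O(K^{1+\tau}/T)$.
- The finitely many exceptions to (13) contribute $O(K/T)$.
- Replacing $\alpha_j(u_t)$ by $\alpha_j(u)$ costs $O(K^{-1/4})$, because $\mathcal F_K(u)\le K^{-1/2}$ for $\|u\|\ge K^{-1/4}$.

Hence $|U-\tilde U|\le\beta w/4$ for large $T$. The first estimate also bounds $|\psi^0_\xi|$. Lemma 2 gives $V^0(\xi^{(j)})\le C(1+V_T)$ for $j\in\mathcal J$, and so $\operatorname{TV}(\tilde U)\le C(1+V_T)$.

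Put $G=-3\beta+\tilde U/w$. The right side of (12) is at most $G(u_{t_0+n})$. Since $\int U\to\int b_\ell\,d\mu$, for large $T$ we have

$$\int G\le-2\beta,\qquad\operatorname{TV}(G)\le C(1+V_T).$$

Let $q$ be the first continued fraction denominator of $F$ with $q\ge\operatorname{TV}(G)/\beta$. By (7), every sum of $q$ consecutive values $G(u_t)$ is at most $-\beta q$. Moreover,

$$E:=1+(M+\beta)(q+\ell)\le C(1+V_T)^\tau.\tag{14}$$

*Step 3: the cluster stays together.* Suppose that $e^E\le\delta K/C_2$. The cluster is together at step $0$. Assume that it is together at all steps before $n\le N$. Then

$$g_\ell(z_t)\le G(u_t)\qquad(t_0\le t\le t_0+n-\ell).$$

Take $t_0\le t\le t'\le t_0+n$, and cut the sum in (3) into blocks of length $q$. Each full block contributes at most $-\beta q$. Fewer than $q$ terms remain, each at most $M$. Hence $S(t,t')\le E-\beta(t'-t)$, so $[t_0,t_0+n]$ is $E$-contracting.

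Since $t_0$ is good, (4) now gives, for all $s\in\mathcal C$,

$$|x_{s+n}-x_{t_0+n}|\le C_2\Big(e^{C_1}r+\frac{e^E}{2K}\Big)\le\delta .$$

The cluster is thus together at step $n$. By induction, the whole stretch $[t_0,t_0+N]$ is $E$-contracting.

*Step 4: conclusion.* There is $c>0$ such that, for large $T$, the inequality $E\le c\log K$ implies both $e^E\le\delta K/C_2$ and $e^{C_3E}\le N$. Step 3 and Lemma 4 would then make $\mathcal A$ a torus. For a strange attractor we must therefore have $E>c\log K$ for all large $T$. Together with (14), this proves (b). ∎

## 4 Analysis of a Pinched Attractor

We now apply the index to a solvable member of the family of pinched attractors [1,23]. Let $\omega=F$ be the golden mean, so that $\tau=1$, and take

$$f(\theta,x)=v(\theta)\frac{x}{1+|x|},\qquad v(\theta)=\Lambda\sin^22\pi\theta,\qquad h=x\cos2\pi\theta,\tag{15}$$

with $\Lambda\ge240/\gamma^2$. For $x>0$ the map is affine in $1/x$, and it has the invariant graph

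$$\varphi(\theta)=\Big(\sum_{n\ge1}\prod_{j=1}^nv(\theta-j\omega)^{-1}\Big)^{-1}.\tag{16}$$

We start the orbit on this graph, with $\theta_0$ uniformly distributed.

### 4.1 Bicoherence and folded length

**Proposition 1.** Add to (15) centered Gaussian noise with covariance $O(t^{-\kappa})$. With probability one:

(a) the orbit is nonchaotic, its attractor is strange, and (O) holds;

(b) for every segment length, the bicoherence tends to zero with the number of segments, at every frequency pair where it is defined;

(c) $c\log K\le V_T\le C\log K$ for large $T$.

Thus Theorem 2 detects an attractor that has no main peak bicoherence, and its lower bound on $V_T$ is sharp for golden mean forcing.

*Proof.* (a) Order the distances from $2\theta$ to the points $2j\omega$, $1\le j\le n$, as $d_1\le\dots\le d_n$. These points are separated by at least $\gamma/(2n)$, so $d_i\ge(i-1)\gamma/(4n)$. Using $|\sin\pi u|\ge2\|u\|$ and $n!\ge n^ne^{1-n}$, we obtain

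$$\prod_{j=1}^nv(\theta-j\omega)\ge\Big(\frac{\Lambda\gamma^2}{4e^2}\Big)^nd_1^2\ge8^nd_1^2 .$$

The product is therefore at least $2^n$ outside a set of measure $2n2^{-n}$. It follows that $\varphi>0$ almost everywhere.

Let $\varphi_N$ be (16) with the sum stopped at $N$. Then $0\le\varphi\le\varphi_N\le\Lambda$, and the same estimate gives

$$\int|\varphi_N-\varphi|\le CN2^{-N}.\tag{17}$$

The function $\log v-\log(1+\varphi)$ is integrable and equals $\log\varphi(\theta+\omega)-\log\varphi(\theta)$. Its mean is therefore zero, and

$$\lambda=\int\log\frac v{(1+\varphi)^2}=-\int\log(1+\varphi)<0 .$$

Since $v(0)=0$, the attractor contains $(\omega,0)$ and hence the whole invariant circle $x=0$. It also contains points with $x>0$, so it is not minimal. By Lemma 3 it is strange.

Given $\theta$, the first signal value determines $x$ unless $\cos2\pi\theta=0$. In that case $v(\theta)=\Lambda$ and the second value determines $x$. So (O) holds.

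(b) We have $\varphi(\theta+1/2)=\varphi(\theta)$. The change $\theta_0\to\theta_0+1/2$, $\eta\to-\eta$ preserves probabilities and reverses the sign of the data. Thus $A(f_1)A(f_2)A^*(f_1+f_2)$ has mean zero on every segment.

Successive segments form an ergodic process, because they are driven by an irrational rotation and an independent mixing noise. The averaged numerator of the bicoherence therefore tends to zero. The averaged denominator has a positive limit unless the product vanishes almost surely.

(c) The lower bound is Theorem 2. For the upper bound take $N=\lceil5\log_2K\rceil$. Changing the amplitudes by $\epsilon_k$ changes a length by at most $2\pi\sum_{|k|<K}|k\epsilon_k|$. By (17), replacing $\varphi$ by $\varphi_N$ changes $\sum_j2^{-j}V^0(\xi^{(j)})$ by an amount with mean $O(K^{-2})$. By (6) this is summable over $T$, so the change tends to zero almost surely.

The function $\varphi_N$ is a ratio of trigonometric polynomials of degree at most $2N$, with denominator at least one. It takes each value at most $4N$ times, so $\operatorname{TV}(\varphi_N)\le4N\Lambda$. The exponential built from this signal and $\xi^{(j)}$ therefore has variation at most $CjN$ as a function of the phase.

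By (8), its amplitudes agree with its Fourier coefficients, after a shift by $\theta_0$, to within $C(jN+K)T^{-1/2}$. Convolution with the Fejér kernel does not increase variation. The length is thus at most $Cj(N+K^3T^{-1/2})$. Summing over $j$ and using (6) and Lemma 2 gives $V_T\le C\log K$. ∎

### 4.2 Limits on any test

Theorem 2 is asymptotic, and its proof uses the dynamics that produced the signal. Neither feature can be removed. The second argument below is a standard diagonal construction; compare [24].

**Proposition 2.** Let $\theta_0$ be uniform, and let the noise be white Gaussian with positive variance.

(a) For every record length and every $\epsilon>0$, there is a torus such that the error probabilities of any test on that torus and on (15) sum to at least $1-\epsilon$.

(b) Suppose that a sequence of tests answers "torus" with probability tending to one for every smooth function of the phase. Then it does the same, along a subsequence of record lengths, for some bounded and essentially discontinuous function of the phase.

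*Proof.* (a) Replace $v$ by $v+\sigma$ with $\sigma>0$. The averages of $\log(v+\sigma)$ converge uniformly to a number larger than $\log(\Lambda/4)>0$. The series in (16) and its derivative then converge uniformly, giving a smooth positive graph $\varphi_\sigma$. Its exponent is negative as before, so it is a torus.

By monotone convergence, $\varphi_\sigma\to\varphi$ as $\sigma\to0$. The laws of any fixed number of noisy samples therefore converge in total variation, which proves (a).

(b) Start with the signal $G_0=0$. Given a smooth $G_n$, choose a record length $T_n>T_{n-1}$ at which the answer is "torus" with probability at least $1-2^{-n}$. Form $G_{n+1}$ by adding a smooth bump of height one on an arc of length at most $2^{-n}/T_n$. Choose these arcs disjoint and accumulating at $0$.

The limit $G$ is bounded and has essential oscillation one at $0$. The first $T_n$ samples of $G$ and $G_n$ agree except with probability at most $2^{1-n}$. So the answer for $G$ at length $T_n$ is "torus" with probability at least $1-3\cdot2^{-n}$. ∎

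## 5 Conclusions and Summary

We have proved that one noisy scalar time series decides whether a nonchaotic forced system lies on a torus or on a strange attractor. The test needs one harmonic of the forcing frequency. It does not need the equations, the dimension, the number of branches of the attractor or the noise law. For Gaussian noise, chaos is recognized as well. The distinction observed numerically in [4] thus becomes a theorem for a general class of systems, including some whose bicoherence vanishes.

The result rests on a rigidity of nonchaotic dynamics. If the folded curves are too short, a cluster of orbit points contracts for long enough to trap the orbit near a torus. Every strange attractor must therefore have a folded length of at least $c(\log K)^{1/\tau}$. The pinched example attains this rate for the golden mean.

The method also has limitations. It treats evenly sampled data with measurement noise, and does not cover noise acting inside the equations. States with zero exponent, such as three-frequency tori, lie outside the classification. The required record length depends on the system and, by Proposition 2, has no uniform bound for any test. Our thresholds are chosen for generality and change slowly, and we have not tested the indices numerically. Their calibration on finite records with gaps, such as the light curves of variable stars, remains to be done.
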